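# Polynomials Giving $p$-ary Codes with Few Weights

Claude

*Autonomous unpublished manuscript*

**Abstract:** For a prime $p\ge5$, this paper determines all polynomials $g$ over a finite field of characteristic $p$ for which the words $\mathrm{Tr}(g(x)+ax)+\rho$ have a bounded number of weights over infinitely many extension fields. Up to an additive change of variable, such a polynomial is a quadratic form, becomes one after substituting $x=y^2$ or $x=y^{p^f+1}$, or equals $x^7$ with $p=5$. The result follows from a classification of the Airy sheaves with finite monodromy.

## 1 Introduction

Codes with few weights are usually built from highly nonlinear functions, and their weights are usually found by means of quadratic forms. A typical case is the work of Zeng, Hu, Jiang, Yue and Cao [25] on the forms $\mathrm{Tr}(\gamma x^{p^k+1}+\delta x^{p^{3k}+1})$. It is natural to ask whether a fixed polynomial can give few weights for any other reason.

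Let $\mathbb F$ be a finite field of characteristic $p$, let $\mathbb F_r$ be its extension of degree $r$, and let $\mathrm{Tr}$ be the trace to $\mathbb F_p$. For $g\in\mathbb F[x]$, consider the coset of the first-order Reed–Muller code

$$\mathcal C_r(g)=\left\{\big(\mathrm{Tr}(g(x)+ax)+\rho\big)_{x\in\mathbb F_r}\mid a\in\mathbb F_r,\ \rho\in\mathbb F_p\right\}.$$

Its weights are governed by the sums $S_r(a)=\sum_{x\in\mathbb F_r}\zeta_p^{\mathrm{Tr}(g(x)+ax)}$.

Two polynomials are *equivalent* if they differ by $u^p-u$ with $u\in\overline{\mathbb F}_p[x]$. Each class has a unique *reduced* member, in which no exponent is divisible by $p$. We call $g$ *standard* if it is equivalent over $\overline{\mathbb F}_p$ to $g_0(L(x)+\beta)+\gamma x$, where $L\ne0$ is an additive polynomial, $\deg g_0\ge2$, and $g_0$ is one of

$$x^2,\qquad \sum_i b_ix^{(p^i+1)/2},\qquad \sum_i b_ix^{(q^{2i+1}+1)/(q+1)}\ \ (q=p^f),\qquad x^7\ \ (p=5).$$

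Throughout the paper $p\ge5$. We prove that, for $g$ of reduced degree at least two, the number of weights of $\mathcal C_r(g)$ is bounded if $g$ is standard and tends to infinity otherwise. The forms of [25] arise from the simplest member of the third family by putting $x=y^{q+1}$.

The problem amounts to deciding when the sums $S_r(a)$ have finite monodromy. Katz [9] computed the monodromy group when $p$ is large relative to $\deg g$, and Šuch [23] studied it for general $p$. The finite case was investigated for monomials in [12, 13, 21]. Katz and Tiep [15] settled it for monomials and for families whose coefficients vary independently. García-Cortés and Rojas-León [6] treated the two-parameter family $bg(x)+ax$ for binomials and Belyi polynomials. Here $g$ is arbitrary and only $a$ varies. We first find the possible groups, using the classification of finite simple groups, and then recover $g$ from the ramification at infinity. Characteristics $2$ and $3$ are not treated.

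Section 2 collects the tools. Section 3 determines the finite monodromy groups. Section 4 determines the polynomials and gives the consequences for codes and bent functions.

## 2 Preliminaries

Let $K$ be an algebraically closed field of characteristic $p$. Sheaves are lisse and $\ell$-adic, with coefficient field identified with $\mathbb C$. Write $\mathrm{Sw}$ for the Swan conductor at $\infty$ and $\mathcal L(g)$ for the Artin–Schreier sheaf of $g$. If $g$ is reduced, then $\mathrm{Sw}\,\mathcal L(g)=\deg g$. For slopes and the Euler–Poincaré formula, see [10].

An *Airy sheaf* is a sheaf $\mathcal F$ on $\mathbb A^1_K$ of rank $N$ all of whose slopes at $\infty$ equal $e/N$, where $e=N+1$. We denote its stalk by $V$ and its geometric monodromy group by $G\le\mathrm{GL}(V)$. A bar denotes the image in $\mathrm{PGL}(V)$.

**Lemma 1 ([18, 23] and Section 8.14 of [11]):** (i) The Airy sheaves of rank $N$ are the Fourier transforms of the rank-one sheaves $\mathcal L$ on $\mathbb A^1$ with $\mathrm{Sw}\,\mathcal L=e$. For two of them, the Plancherel and Euler–Poincaré formulas give

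$$\mathrm{Sw}(\mathcal F\otimes\mathcal F'^\vee)=N^2-1+\mathrm{Sw}(\mathcal L\otimes\mathcal L'^\vee).\tag{1}$$

(ii) Let $\mathcal F_g$ be the transform of $\mathcal L(g)$. For $g\in\mathbb F[x]$ of reduced degree at least two, it is pure of weight one with Frobenius traces $-S_r(a)$. Its group $G$ is finite if and only if all the curves $z^p-z=g(x)+ax$, $a\in\overline{\mathbb F}_p$, are supersingular.

By (1), an Airy sheaf is determined by its restriction to wild inertia. Also, the sheaf $\mathrm{End}^0\mathcal F$ of trace-zero endomorphisms has Euler characteristic zero and no invariants, so

$$H_c^*(\mathbb A^1,\mathrm{End}^0\mathcal F)=0.\tag{2}$$

**Lemma 2 (the Laumon–Malgrange formula, [1]):** Let $p\nmid eN$ and let $h\in K[x]$ have degree $e$. Put $a=x^N$ and $X=dh/da$. Expand $h-aX$ in powers of $1/X$ and let $g(X)$ be the polynomial part. On wild inertia, $\mathcal F_g$ is $\bigoplus_{\zeta^N=1}\mathcal L(h(\zeta x))$.

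**Lemma 3 (Deligne, [17]):** Let $T$ be a smooth connected curve over $K$. Let $\mathcal H$ be a sheaf on $\mathbb G_m\times T$ whose geometric fibres all have the same Swan conductor at $\infty$.

(i) If $\mathcal H$ is lisse on $\mathbb A^1\times T$, the dimension of the geometric invariants of the fibres is constant.

(ii) For $t\in T(K)$, the invariants of the local fundamental group at $(\infty,t)$ equal the inertia invariants at $\infty$ of the fibre $\mathcal H_t$.

Indeed, [17] shows that the extension by zero $j_!\mathcal H$ is universally locally acyclic along $\infty\times T$, which gives (i). By relative duality [19], $Rj_*\mathcal H$ then commutes with base change there, which gives (ii).

**Lemma 4 (Abrashkin [2], the case of class two):** Let $K=\overline{\mathbb F}_p$, with Frobenius $\sigma$. Let $U$ be a finite group of exponent $p$ and class two, put $\Lambda=U/Z(U)$, and extend the commutator $K$-bilinearly. Consider a homomorphism from the Galois group of $K((1/y))$ to $U$. Let $\sum_{p\nmid j}D_jy^j$, with $D_j\in\Lambda\otimes_{\mathbb F_p}K$, be the Artin–Schreier class of its image in $\Lambda$. If $\gamma$ exceeds all its upper breaks and is not an integer prime to $p$, then

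$$\sum_{\nu\ge0}\ \sum_{j+j'p^{-\nu}=\gamma}\theta_\nu\, j\,[D_j,\sigma^{-\nu}D_{j'}]=0,$$

where $\theta_0=1/2$ and $\theta_\nu=1$ for $\nu>0$.

## 3 Finite monodromy groups of a class of exponential sums

In this section $\mathcal F$ is an Airy sheaf with $N>1$ and $G$ finite. Write the inertia group at $\infty$ as $I=P\rtimes\langle c\rangle$, with $P$ its wild part. The conjugates of $P$ generate $G$, because $\mathbb A^1$ has no nontrivial tame covers.

Swan conductors are integers, so $I$ is irreducible on $V$. By Clifford theory,

$$V|_P=W_0\oplus\cdots\oplus W_{m-1},\qquad N=mp^s,\quad p\nmid m,$$

where the $W_i$ are distinct irreducible modules of dimension $p^s$, permuted cyclically by $c$. Let $Z$ be the last nontrivial ramification subgroup. It is elementary abelian and central in $P$, and $V^Z=0$.

**Lemma 5:** (i) The element $c$ permutes the nontrivial characters of $Z$ in cycles of length $m$. In particular, $Z$ acts on the $W_i$ by distinct characters.

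(ii) Let $m>1$. Let $M$ be a module, in characteristic different from $p$, for a finite central extension of $\bar G$ with kernel of order prime to $p$. Then $N$ divides $\dim M-\dim M^Z$, where $Z\cong\bar Z$ acts through its unique lift.

**Proof:** (i) Let $I_j$ be the lower ramification groups, $\lambda$ the last break, and $t=|I/P|$. By Section IV.2 of [22], $I_j/I_{j+1}$ embeds in $K$, and $c$ acts on it as $\theta^j$, where $\theta$ has order $t$. Hence $t$ divides $j(|I_j|-|I_{j+1}|)$. Partial summation gives $\sum_{j=1}^\lambda|I_j|\equiv\lambda\pmod t$.

The left side equals $t|P|e/N$, so $\lambda/t$ has denominator $m$. Thus $\theta^\lambda$ has order $m$.

(ii) The inertia group of $K((1/a))$ has cohomological dimension one, so its map to $\bar G$ lifts to the extension. The lift has the same wild ramification groups. Hence $[M,Z]$ has the single slope $e/N$, and its Swan conductor is an integer. ∎

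**Proposition 1:** If $G$ is imprimitive, then $\mathcal F=\pi_*\mathcal F'$, where $\pi$ is a separable additive polynomial of degree greater than one and $\mathcal F'$ is an Airy sheaf with finite monodromy.

**Proof:** Write $\mathcal F=\pi_*\mathcal F'$ for a connected finite étale cover $\pi:Y\to\mathbb A^1$, with $\mathcal F'$ of rank $N'<N$. Since $I$ is irreducible, $Y$ has one point at infinity, and $\mathcal F'$ is irreducible and wild there. The Euler–Poincaré formula reads

$$1=N'(2\,\mathrm{genus}(Y)-1)+\mathrm{Sw}\,\mathcal F'.$$

So $Y=\mathbb A^1$ and $\mathcal F'$ is an Airy sheaf. Applying the same formula to $\mathcal F\otimes\mathcal L(\beta a)$ gives $\mathrm{Sw}(\mathcal F'\otimes\mathcal L(\beta\pi))=N'+1$ for all $\beta\in K$.

Each coefficient of the reduced form of $\beta\pi$ is, as a function of $\beta$, either zero or surjective. Let $j$ be the largest exponent that occurs. If $j>1+1/N'$, the conductor equals $jN'>N'+1$ for some $\beta$. If $j=2$ and $N'=1$, some $\beta$ lowers the conductor. Therefore $j=1$, and $\pi$ is additive after a translation of $Y$. ∎

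We use the usual structure of a finite primitive linear group. Let $E$ be the preimage of a minimal normal subgroup of its projective image. The group preserves a decomposition $V_1\otimes V_2$ in which $E$ is irreducible on $V_1$ and scalar on $V_2$. Either $\bar E$ is elementary abelian of order $(\dim V_1)^2$, or $\bar E=S^t$ with $S$ nonabelian simple and $V_1$ is a tensor product of $t$ transitively permuted factors.

**Lemma 6:** If $G$ is primitive and preserves a decomposition $V=V_1\otimes V_2$ with $\dim V_1>1$, then $\dim V_1$ is not a power of $p$.

**Proof:** Suppose otherwise. The action on $V_1$ is primitive. Passing to a smaller tensor factor, we may assume that a group $E$ as above is irreducible on $V_1$. By Clifford theory, $P$ is also projectively irreducible on $V_1$.

Suppose $\bar E$ is abelian. Then $\mathrm{End}^0V_1$ is the sum of the lines spanned by the nontrivial elements of $\bar E$. A $G$-orbit $O$ of such elements gives a summand $\pi_*\mathcal M$ of $\mathrm{End}^0\mathcal F$. Here $\mathcal M$ has rank one and order dividing $p$ on a connected cover $Y$.

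By (2), $H_c^*(Y,\mathcal M)=0$, so $\chi_c(Y)\ge0$. If $Y=\mathbb G_m$, then $\mathcal M$ is tame, hence trivial, and $H_c^2\ne0$. So $Y=\mathbb A^1$ and $I$ is transitive on $O$. Choose $O$ to contain an element fixed by $P$. Then $P$ acts trivially on $O$, and so does $G$. By minimality $\bar E$ is cyclic, which is impossible.

Suppose $\bar E=S^t$. The stabilizer in $P$ of one factor induces a $p$-group $Q\le\mathrm{Aut}(S)$ that is projectively irreducible on that factor, of dimension $u>1$.

If $p$ does not divide the order of the Schur multiplier of $S$, then $SQ/S$ is cyclic, and the multiplier of $SQ$ has order prime to $p$. So the representation of $Q$ is linear. Its centre then acts by scalars, although $Q$ embeds in $\mathrm{PGL}_u$, a contradiction.

Otherwise $S$ is $\mathrm{PSL}_n(q)$ or $\mathrm{PSU}_n(q)$ with $p\mid\gcd(n,q\mp1)$, so $n\ge5$ and $q=\ell^f\ge4$. By [16], $u\ge\frac34q^{n-1}$. Thus

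$$u^2>f(q+1)^{n-1}5^{(n-1)/4}\ge|Q|,$$

which contradicts irreducibility. ∎

Call $\mathcal F$ *normalized* if $G$ contains no scalar of order $p$. The linear characters of $G$ have conductor at most one, so they are of the form $\mathcal L(\beta a)$. If $N$ or the order of the multiplier of $\bar G$ is prime to $p$, then $[G,G]$ contains no scalar of order $p$. A twist by such a character then normalizes $\mathcal F$. This twist only translates the variable of $\mathcal L$.

Suppose $\mathcal F$ is normalized, $p\nmid N$, and $\bar P$ has exponent $p$. Then $V|_I$ is induced from a character with conductor $e$, and

$$V|_P=\bigoplus_{\zeta^N=1}\mathcal L(h(\zeta x)),\qquad x^N=a,\tag{3}$$

with $h$ reduced of degree $e$ and without a term $x^N$. In particular $p\nmid e$.

**Proposition 2:** If $G$ is primitive, one of the following holds, where $q$ is a power of $p$ and $k\ge1$.

(A) $\bar P=\bar Z$, and $(p,N)$ is $(p,\frac{p-1}2)$, $(5,6)$, $(5,8)$, $(5,12)$ or $(7,24)$.

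(B) $\bar G=\mathrm{PSp}_{2k}(q)$, $N=(q^k-1)/2$, and $\bar P$ has exponent $p$.

(C) $\bar G=\mathrm{PSU}_{2k+1}(q)$, and $V$ is its Weil representation of degree $N=qm$, with $m=(q^{2k}-1)/(q+1)$. The group $\bar I$ stabilizes a maximal totally isotropic subspace $\Lambda$, and $\bar P$ lies in the unipotent radical $U$ of the stabilizer. The element $c$ acts on $U/Z(U)\cong\Lambda$ as multiplication by an element that generates the field $\mathbb F_{q^{2k}}$ over $\mathbb F_p$.

**Proof:** By Lemma 6, $m>1$, so $Z$ is not scalar.

Suppose first that $p^2\nmid|\bar G|$. Then $\bar P=\bar Z$, and $N$ divides $p-1$ by Lemma 5. Since $p\nmid e$, we have $N\ne p-1$. If $N<(p-1)/2$, then $G$ has a normal abelian Sylow $p$-subgroup [5], contrary to primitivity. So (A) holds. From now on $p^2$ divides $|\bar G|$.

*Reduction to a simple group.* Only scalars centralize all the groups $E$, so some $E$ is not centralized by $Z$. Write $V=V_1\otimes V_2$ accordingly.

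Commutators of $Z$ with $P$ act on $V_1$ by scalars. If $z\in Z$ has a nontrivial such commutator, its trace on $V_1$, and hence on $V$, is zero. If this happened, the character of $V|_Z$ would vanish outside a proper subgroup, and its number $m$ of distinct constituents would be divisible by $p$. So these commutators are trivial.

It follows that $V_1$ splits into $m'>1$ eigenspaces of $Z$, which are stable under $P$ and permuted cyclically by $c$. The quotient of the eigenvalues on two of them is a nontrivial character of $Z$ fixed by $c^{m'}$. Thus $m\mid m'$, and $\dim V_2$ is a power of $p$. Lemma 6 gives $V=V_1$.

If $\bar E$ is abelian of order $\ell^{2w}$, then $\ell\ne p$ and $Z$ acts nontrivially on $\bar E$. Lemma 5 gives $\ell^w\le2w$. So $\ell=2$ and $\bar G/\bar E\le\mathrm{Sp}_4(2)$, contrary to $p^2\mid|\bar G|$.

Hence $\bar E=S^t$ and $N=u^t$. Applying Lemma 5 to the sum of the $t$ spaces $\mathrm{End}^0$ gives $u^t\le t(u^2-1)$, so $t<5$. As $G$ is generated by $p$-elements, $t=1$. Thus $S\le\bar G\le\mathrm{Aut}(S)$. Let $d(S)\le N$ be the least degree of a nontrivial projective complex representation of $S$.

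*Alternating groups.* Here $\bar G=A_n$ with $n\ge10$, and $N\ge n-1$. Lemma 5, applied to the permutation module, shows that $Z$ is regular and $m=N=n-1$. Then $c$ is an $(n-1)$-cycle, which is odd because $n=|Z|$ is odd. This is impossible.

*Sporadic groups and the Tits group.* Here $\bar G=S$, and $N=d(S)$ by Lemma 5. The integer $m$ divides both an element order and $|Z|-1$. By [4], this leaves

$$(S,p,N)=(J_2,5,6),\ (Suz,5,12),\ (Co_1,7,24),\ (Co_1,5,24).$$

In the first three cases $Z$ is a Sylow subgroup, so (A) holds. In the last, $\bar P$ has exponent $5$ and $e=25$, which contradicts (3).

*Lie type over a field of order $\ell^f$, $\ell\ne p$.* Induce the adjoint module from the inner-diagonal part of $\bar G$. Lemma 5 gives $N\le f\delta$, where $\delta$ is the dimension of the algebraic group.

If $p$ divides $|\mathrm{Out}(S)|$, then either $f\ge5$, or $S$ is linear or unitary of degree at least $5$ with $\ell^f\ge4$. In both cases $d(S)>f\delta$ by [16]. Hence $\bar G=S$, and its multiplier has order prime to $p$.

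Lemma 5 now bounds $d(S)$ by the least projective degree in characteristic $\ell$. Apart from groups already treated, [16] leaves $\mathrm{PSL}_3(2)$, $\mathrm{PSU}_4(2)$ and $\Omega_8^+(2)$. Only the last has order divisible by $p^2$, and it gives (A) with $(p,N)=(5,8)$.

*Lie type over $\mathbb F_q$, $q=p^f$.* The multiplier of $\bar G$ has order prime to $p$, so we may normalize $\mathcal F$. The element $c$ is inner-diagonal, and $\bar Z=[\bar Z,c]\le S$.

The characters of degree $d(S)$ are listed in [20, 24]. There are at most two of them, except for unitary groups of even degree, where exactly one is real. So one of them is $\bar G$-invariant, and Lemma 5 gives $N=d(S)$. Two classes of groups are excluded at once.

- For $\mathrm{PSL}_n$ ($n\ge3$), $\mathrm P\Omega_{2k}^\pm$ ($k\ge4$), ${}^3D_4$, $E_6$, ${}^2E_6$, $E_7$ and $E_8$, this character occurs in the permutation character on a Borel subgroup. That contradicts $V^Z=0$.
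- For $\Omega_{2k+1}$ ($k\ge3$), $G_2$ and $F_4$, the degrees are $(q^{2k}-1)/(q^2-1)$, $q^3\pm1$ and $q^8+q^4+1$. Then $m=N$ exceeds $(q+1)^{\mathrm{rank}}$, which bounds the order of $\bar c$.

So $V$ is a Weil representation of $\mathrm{PSp}_{2k}(q)$, $\mathrm{PSU}_{2k}(q)$ or $\mathrm{PSU}_{2k+1}(q)$. The group $P$ centralizes some transvection. Its conjugates under $c$ lie in the commutant of $P$, which is commutative, so their centres span a totally isotropic subspace $\Lambda$.

These transvections generate a group normalized by $I$, so they have no common nonzero fixed vector in $V$. In the mixed model of the Weil representation [8], the transvections with centre in a nonmaximal totally isotropic subspace do have such a vector. Hence $\Lambda$ is maximal. Moreover, $\bar P\cap S$ fixes it pointwise.

For the first two groups $p\nmid N$, so $P$ is abelian and $\bar P=[\bar P,c]\le S$. Thus $\bar G=S$ and $\bar P$ has exponent $p$. The symplectic group gives (B). For $\mathrm{PSU}_{2k}(q)$, the number $e=(q^{2k}+q)/(q+1)$ is divisible by $p$, which contradicts (3).

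For $\mathrm{PSU}_{2k+1}(q)$, the characters of $Z(U)$ in $V$ correspond to the $m$ classes of nonzero vectors of $\Lambda^*$ modulo $\mu_{q+1}$. The group $I$ permutes them transitively. So $P$ fixes each of them and centralizes $Z(U)$. It therefore involves no field automorphism, which gives $\bar P\le U$ and $\bar G=S$.

Finally, the abelian group $\langle c\rangle\mu_{q+1}$ is transitive on $\Lambda^*\setminus\{0\}$. So $c$ acts as an element $\xi\in\mathbb F_{q^{2k}}$ with $\langle\xi\rangle\mu_{q+1}=\mathbb F_{q^{2k}}^*$. Since $(q^k-1)(q+1)/2<q^{2k}-1$, no proper subfield contains $\xi$. ∎

**Remark 1:** Proposition 1 is essentially due to Šuch [23]. The use of slopes to bound the degrees of other representations of $G$ goes back to Katz and Tiep; see Section 2 of [3].

## 4 Polynomials for which $\mathcal C_r(g)$ has few weights

In this section $K=\overline{\mathbb F}_p$. In Propositions 3 and 4, $\mathcal F$ is normalized, $N>1$, and $G$ is finite and primitive.

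**Proposition 3:** If $p\nmid N$, then $\mathcal F=\mathcal F_g$, where $g=\sum b_ix^{(p^i+1)/2}$, or $p=5$ and $g=bx^7+b'x$.

**Proof:** By Proposition 2, (3) holds. Let $J$ be the set of exponents of $h$. The dual of $P$ is spanned by the conjugates of $h$. So there is a primitive $N$-th root of unity $\zeta$, depending only on the action of $c$ on $x$, such that $\zeta^j$ is an eigenvalue of $c$ on $\bar P\otimes K$ for every $j\in J$.

Let $g$ be given by Lemma 2, so that $\mathcal F=\mathcal F_g$. Put $g_t=t^eg(x/t)$. The sheaves $\mathcal F_{g_t}$ form a lisse sheaf on $\mathbb A^1\times\mathbb A^1$, and they satisfy (3) with $h_t=t^eh(x/t)$.

For $t\ne0$, the conductor of $(\mathrm{End}\,\mathcal F_{g_t})^{\otimes n}$ depends only on $J$ and $n$. By Lemma 3 (i), the dimension of its invariants is independent of $t\ne0$. As $n\to\infty$, this dimension divided by $N^{2n}$ tends to the measure of the scalars in a maximal compact subgroup. The limit is positive exactly when the monodromy is finite.

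So the geometric generic fibre has finite monodromy, and it is primitive by Proposition 1. It has the same set $J$. To determine $J$, we let $G$ and $P$ refer to this fibre.

In case (A), every $j\in J$ is congruent to a power of $p$ modulo $N$. Hence $J\subseteq\{1,e\}$.

In case (B), put $Q=q^k$ and restrict the family to $K[[t]]$. The section $a=0$ has trivial monodromy there, so the whole restricted family has monodromy group $G$. Thus $G$ contains the monodromy group $G_0$ of the fibre $t=0$, and the image $D$ of the local fundamental group at $(\infty,0)$.

Pull the endomorphism sheaf of the family back by $a=x^N$. Its conductor is constant by (1). Lemma 3 (ii) shows that the corresponding subgroup of $D$ is diagonal. The Sylow $p$-subgroup $P_1$ of this diagonal group contains both $P$ and the wild inertia group $P_0$ of the fibre $t=0$. Tame generators of the two fibres that act alike on $x$ act alike on $P_1$.

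The fibre $t=0$ belongs to the monomial $x^{(Q+1)/2}$, so $\bar G_0=\mathrm{PSL}_2(Q)$ by [12, 15]. Let $A$ be the natural module of $\mathrm{Sp}_{2k}(q)$. By Steinberg's tensor product theorem, a nontrivial $\mathbb F_p\mathrm{SL}_2(Q)$-module of order $Q^2$ is the natural module or that of $\Omega_4^-(\sqrt Q)$. The latter has no invariant alternating form, so $A$ is natural.

The group $P_0$ is a Sylow subgroup of $\mathrm{SL}_2(Q)$. The tame generator acts irreducibly on $\Lambda=A^{P_0}\cong\mathbb F_Q$, as some $\xi$, and it acts on $P_0$ as $\xi^2$. Since $\zeta^e=\zeta$, we may embed $\mathbb F_Q$ in $K$ so that $\xi^2=\zeta$.

The nonzero stable subspace $A^{P_1}\subseteq\Lambda$ equals $\Lambda$. So $\bar P_1$ embeds equivariantly in $\Lambda\otimes_{\mathbb F_p}\Lambda$, where the eigenvalues are $\xi^{p^i+p^{i'}}$ with $p^i,p^{i'}<Q$. Every $j\in J$ is therefore congruent to some $(p^i+p^{i'})/2$ modulo $N$. As $p\nmid j$ and $j\le N+1$, it has the form $(p^i+1)/2$.

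In both cases $2j<e$ for all $j\in J\setminus\{e\}$. The expansion in Lemma 2 is $X^e$ times a power series in the $X^{j-e}$, so all exponents of $g$ lie in $J$.

It remains to exclude $p=5$, $e=9$. For $x^9$ over $\mathbb F_{125}$, the relation $9\cdot11+25=124$ gives a multiplicative Fourier coefficient of the sums that is a product of two Gauss sums. The base-$5$ digit sums of $11$ and $25$ are $3$ and $1$. By Stickelberger's theorem this coefficient has valuation $1<3/2$, contradicting Lemma 1 (ii). ∎

**Proposition 4:** If $p\mid N$, then $\mathcal F=\mathcal F_g$ with $g=\sum_{i=0}^kb_ix^{j_i}$, where $j_i=(q^{2i+1}+1)/(q+1)$.

**Proof:** We are in case (C). Put $q=p^f$, $M=q^{2k}-1=m(q+1)$ and $a=y^M$. The last upper break over $K((1/y))$ is $Me/N=M+1+1/q$.

The group $P$ is nonabelian, so it maps onto the irreducible module $\Lambda$. All nontrivial characters of $\Lambda$ have the same slope $v$. Decomposing $\mathrm{End}\,V$ into the spaces $\mathrm{Hom}(W_i,W_{i'})$ and using (1), we get

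$$(N^2-Nq)\frac eN+m(q^2-1)v=N^2-1.$$

Thus $v=e/M$, and the class $\sum D_jy^j$ of Lemma 4 has degree $e$.

*This class is a monomial.* There is a primitive $M$-th root of unity $\eta$ with $cD_j=\eta^jD_j$ for all $j$. The vectors $\varepsilon_i=\sigma^iD_e$ therefore span the eigenlines of $c$ on $\Lambda\otimes K$, indexed by $i$ modulo $2kf$.

The commutator on $U$ is $\lambda\otimes\bar\lambda'-\lambda'\otimes\bar\lambda$. So $[\varepsilon_i,\varepsilon_{i'}]=0$ unless $i-i'\equiv f\pmod{2f}$. The remaining $k^2f$ unordered pairs give a basis of $Z(U)\otimes K$.

Suppose $D_j\ne0$ with $j<e$. Then $j$ is the least residue of $ep^i$ modulo $M$ for some $1\le i<2kf$. Let $i_0\in[1,2f]$ be congruent to $i$ modulo $2f$. Since $e=qm+1$, this residue is

$$j=\begin{cases}m(q+1-p^{i_0})+p^i,& i_0\le f,\\ mp^{i_0-f}+p^i,& i_0>f.\end{cases}$$

Both values are below $M$ because $m\ge(q-1)q^{2k-2}$. The second is divisible by $p$, so $i_0\le f$. Put $\nu=f-i_0$ and

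$$\gamma=j+ep^{-\nu}=M+p^i+p^{-\nu}.$$

This exceeds the last break. It is not an integer if $\nu>0$, and it is divisible by $p$ if $\nu=0$. So Lemma 4 applies.

In that lemma, the pair $(j,e)$ contributes a nonzero multiple of the basis vector $[\varepsilon_i,\varepsilon_{-\nu}]$. Any other contribution to this vector must have its first entry on the line of $\varepsilon_{-\nu}$. For $0<\nu<f$, the residue formula shows that no nonzero coefficient lies on that line. For $\nu=0$, the only other pair is $(e,j)$, and the total coefficient is $(j-e)/2\equiv-1\pmod p$. Either way Lemma 4 is contradicted. The class is therefore $D_ey^e$.

*Comparison with the known sheaves.* Let $g'=\sum_{i\le k}b_ix^{j_i}$ with $b_k\ne0$. The curve $z^p-z=g'(x)+ax$ is covered, through $x=w^{q+1}$, by a curve $z^p-z=wR(w)$ with $R$ additive. That curve is supersingular [7], so $\mathcal F_{g'}$ has finite monodromy. Since $g'$ is odd, the sheaf is self-dual and hence normalized.

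It is also primitive. Otherwise Proposition 1 makes it invariant under a twist by some $\mathcal L(\beta a)$ with $\beta\ne0$. But the reduced form of $g'(x+\beta)-g'(x)$ contains the term $mb_k\beta^qx^{e-q}$. So everything above applies to $\mathcal F_{g'}$.

Compare $\mathcal F$ with $\mathcal F_{bx^e}$. In both, $c$ acts on $\Lambda$ with eigenvalue $\eta^e$. After an automorphism of $G$, which preserves the class of $V$, they have the same $U$ and the same tame action. Changing $b$ rescales $a$, so we can also make the coefficients $D_e$ equal.

The two representations of wild inertia then differ by an equivariant homomorphism to $Z(U)$. Thus $W_0$ is the corresponding constituent for $bx^e$, twisted by some $\mathcal L(h(y))$. The exponents of $h$ are prime to $p$ and at most $M+1$. They are congruent modulo $M$ to $e(p^i+p^{i'})\equiv p^i+p^{i'}$ with $i-i'\equiv f\pmod{2f}$. Hence they are among the numbers $(q+1)j_i$ with $i<k$, all smaller than $e$.

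Take two sheaves with the same $b$ and with twists $h\ne h'$. In the conductor of $\mathcal F\otimes\mathcal F'^\vee$, the twists affect only the $m$ trivial constituents of the $\mathrm{End}\,W_i$. So (1) gives

$$\mathrm{Sw}(\mathcal L\otimes\mathcal L'^\vee)=\frac{\deg(h-h')}{q+1}\in\{j_0,\dots,j_{k-1}\}.\tag{4}$$

If $h=h'$, this conductor is zero. In particular, the value of $b$ for $\mathcal F_{g'}$ is $b_k$.

Now choose $g'$ with $b_k=b$ that minimizes $\mathrm{Sw}(\mathcal L\otimes\mathcal L(-g'))$. A positive minimum would equal some $j_i$ by (4), and changing $b_i$ would lower it. Hence $\mathcal L=\mathcal L(g')$. ∎

**Theorem 1:** For $p\ge5$, an Airy sheaf over $\overline{\mathbb F}_p$ has finite monodromy if and only if it is $\mathcal F_g$ for a standard polynomial $g$.

**Proof:** For an additive polynomial $\pi=\sum\pi_iy^{p^i}$, put $\pi^t(x)=\sum(\pi_ix)^{1/p^i}$. Since $\mathrm{Tr}(x\pi(y))=\mathrm{Tr}(\pi^t(x)y)$, the Fourier transform exchanges direct image by $\pi$ with composition by $\pi^t$. Up to $p$-th powers, the $\pi^t$ are exactly the nonzero additive polynomials.

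Necessity follows by induction on $N$. If $N=1$, then $\mathcal L=\mathcal L(bx^2+b'x)$. If $G$ is imprimitive, use Proposition 1. If $G$ is primitive, normalize $\mathcal F$, as Proposition 2 allows, and use Propositions 3 and 4.

For sufficiency, note that direct images, twists by $\mathcal L(\beta a)$ and translations of $a$ preserve finiteness. So it is enough to consider $g_0$. For the first three families, the substitutions $x=w$, $w^2$ and $w^{q+1}$ give supersingular curves of [7] that cover the curves in Lemma 1 (ii). For $x^7$ and $p=5$, the group is $2.J_2$ by [13]. ∎

**Theorem 2:** Let $p\ge5$, and let $g\in\mathbb F[x]$ have reduced degree at least two. The following are equivalent.

(i) The number of weights of $\mathcal C_r(g)$ is bounded for all $r$.

(ii) This number is bounded on an infinite set of $r$.

(iii) The curve $z^p-z=g(x)+ax$ is supersingular for every $a\in\overline{\mathbb F}_p$.

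(iv) The polynomial $g$ is standard.

**Proof:** By Lemma 1 and Theorem 1, each of (iii) and (iv) says that $G$ is finite. Let $\varphi$ be a Frobenius element. The Frobenius elements over $\mathbb F_r$ lie in the coset $\varphi^rG$. The sum $S_r(a)$ determines, and is determined by, the weights of the $p$ words belonging to $a$. So if $G$ is finite, there are at most $p|G|$ weights.

Suppose $G$ is infinite. Its identity component $G^0$ is semisimple by Deligne's theorem. Fix a pinning of $G^0$, and let $G_1$ be its stabilizer in $G$. This group is finite, and $G=G^0G_1$.

Each coset $\varphi^rG$ contains an element $\phi$ fixing the pinning. A power of $\phi$ centralizes $G$, so we may rescale $\phi$ to have finite order. By Deligne's equidistribution theorem (Chapter 9 of [14]), $|S_r(a)|/|\mathbb F_r|^{1/2}$ is asymptotically distributed as $|\mathrm{tr}|$ on a compact form of this coset. Only finitely many cosets occur up to scalars.

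The space $V^+$ of highest weight vectors is irreducible under $G_1$. So we can choose $\phi$ with $\mathrm{tr}(\phi|V^+)\ne0$. This element commutes with the principal $\mathrm{SL}_2$ of the pinning, whose diagonal element $d(t)$ acts on $V^+$ as $t^w$ with $w>0$.

The Laurent polynomial $\mathrm{tr}(\phi\,d(t))$ has degree $w$ and is invariant under $t\mapsto1/t$. It is therefore not a monomial, and its absolute value is not constant on the unit circle. So every limiting distribution has infinite support, and the number of values of $|S_r(a)|$ tends to infinity. Hence (ii) fails. ∎

Recall that $\mathrm{Tr}(g(x))$ is *bent* on $\mathbb F_r$ if $|S_r(a)|=|\mathbb F_r|^{1/2}$ for all $a$.

**Corollary 1:** For $p\ge5$, if $\mathrm{Tr}(g(x))$ is bent on $\mathbb F_r$ for infinitely many $r$, then it is quadratic: every exponent of the reduced form of $g$ is $1$ or $p^i+1$.

**Proof:** The proof of Theorem 2 shows that $G$ is finite. It also shows that, for large such $r$, no element of $\varphi^rG$ has trace zero.

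The elements of this coset in the decomposition group at $\infty$ permute the $W_i$ by all the maps $i\mapsto\kappa i+i_0$, where $\kappa\equiv|\mathbb F_r|^{\pm1}\pmod m$. Each of these maps must have a fixed point. So $m$ is prime to $|\mathbb F_r|-1$, and $N$ is prime to $p-1$.

In the proof of Theorem 1, $\deg g_0-1$ divides $N$. For the last three families this number is even or divisible by $(p-1)/2$. Therefore $g_0=x^2$. ∎

## References

[1] A. Abbes and T. Saito, Local Fourier transform and epsilon factors, *Compos. Math.* 146 (2010).

[2] V. Abrashkin, Ramification filtration of the Galois group of a local field, *Amer. Math. Soc. Transl. Ser. 2* 166 (1995).

[3] L. Alpöge, N. M. Katz, G. Navarro, E. A. O'Brien and P. H. Tiep, Local systems and Suzuki groups, arXiv:2305.03168.

[4] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

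[5] W. Feit and J. G. Thompson, Groups which have a faithful representation of degree less than $(p-1)/2$, *Pacific J. Math.* 11 (1961).

[6] F. García-Cortés and A. Rojas-León, Finite monodromy of some two-parameter families of exponential sums, arXiv:2406.10385.

[7] G. van der Geer and M. van der Vlugt, Reed–Muller codes and supersingular curves I, *Compos. Math.* 84 (1992).

[8] P. Gérardin, Weil representations associated to finite fields, *J. Algebra* 46 (1977).

[9] N. M. Katz, On the monodromy groups attached to certain families of exponential sums, *Duke Math. J.* 54 (1987).

[10] N. M. Katz, *Gauss Sums, Kloosterman Sums, and Monodromy Groups*, Princeton, 1988.

[11] N. M. Katz, *Exponential Sums and Differential Equations*, Princeton, 1990.

[12] N. M. Katz, Rigid local systems on $\mathbb A^1$ with finite monodromy, *Mathematika* 64 (2018).

[13] N. M. Katz and A. Rojas-León, A rigid local system with monodromy group $2.J_2$, *Finite Fields Appl.* 57 (2019).

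[14] N. M. Katz and P. Sarnak, *Random Matrices, Frobenius Eigenvalues, and Monodromy*, AMS, 1999.

[15] N. M. Katz and P. H. Tiep, Moments, exponential sums, and monodromy groups, *Forum Math. Sigma* 13 (2025).

[16] V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, *J. Algebra* 32 (1974); as tabulated in P. Kleidman and M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge, 1990, Table 5.3.A.

[17] G. Laumon, Semi-continuité du conducteur de Swan (d'après P. Deligne), *Astérisque* 82–83 (1981).

[18] G. Laumon, Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil, *Publ. Math. IHÉS* 65 (1987).

[19] Q. Lu and W. Zheng, Categorical traces and a relative Lefschetz–Verdier formula, *Forum Math. Sigma* 10 (2022).

[20] F. Lübeck, Smallest degrees of representations of exceptional groups of Lie type, *Comm. Algebra* 29 (2001).

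[21] A. Rojas-León, Finite monodromy of some families of exponential sums, arXiv:1711.01584.

[22] J.-P. Serre, *Local Fields*, Springer, 1979.

[23] O. Šuch, Monodromy of Airy and Kloosterman sheaves, *Duke Math. J.* 103 (2000).

[24] P. H. Tiep and A. E. Zalesskii, Minimal characters of the finite classical groups, *Comm. Algebra* 24 (1996).

[25] X. Zeng, L. Hu, W. Jiang, Q. Yue and X. Cao, Weight distribution of a $p$-ary cyclic code, arXiv preprint, 2009.
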